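\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\cD{{\mathcal D}}
\newcommand\bL{{\bar L}}
\newcommand\sym{\mathfrak{sym}}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{An elementary proof of the symmetry bound in CR dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Kruglikov's sharp bound on the symmetry dimension of CR manifolds of CR dimension 1
from a $2\times2$ linear system, using neither Tanaka theory nor the structure theory of Lie algebras.
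\end{abstract}

\maketitle

\section{The Problem and the Result}\label{S1}

A CR structure of CR dimension 1 on a connected smooth manifold $M^m$ is a rank 2 distribution
$D\subset TM$ with a complex structure $J:D\to D$. Its symmetry algebra $\sym(M,D,J)$ consists of
the real vector fields whose local flows preserve $D$ and $J$. We keep the standing conventions of
\cite[\S\S1--2]{K}: the distribution is bracket-generating, and it is regular, i.e.\ the terms of its
weak derived flag have constant ranks. The CR symbol may vary from point to point, and
neither analyticity nor embeddability is assumed.

Let $r(p)\in\{1,2\}$ be the dimension of the algebra $\g_0(p)$ of degree 0 derivations of the
CR symbol at $p$, see Section \ref{S2}. We give a new proof of the following result of
Kruglikov \cite[Theorem 1]{K}.

\begin{theorem}\label{Th1}
If $m>3$, then for every $p\in M$
$$
\dim\sym(M,D,J)\le m+r(p)\le m+2 .
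$$
Every CR symbol of CR dimension 1 and dimension $m>3$ is realized, at all points, by a structure
with symmetry dimension exactly $m+r$, where $r=\dim\g_0\in\{1,2\}$.
\end{theorem}

The bound applies to connected open subsets of $M$, and hence to germs of symmetries.

The proof in \cite{K} has two parts. First, the symmetry dimension is at most the dimension of the
Tanaka prolongation of the symbol. This is due to Tanaka \cite{T} for constant symbol and to
Kruglikov \cite{K1,K2} for varying symbol. Second, the positive part of the prolongation vanishes.
This is deduced from the description of rank 2 symbols of infinite type, structure results on the
semisimple part of the prolongation, and an inspection of real semisimple algebras of rank at most 2.
As reported in \cite{K}, a similar argument was given earlier by Medori and Nacinovich \cite{MN}.
The vanishing also follows from the work of Cowling and Ottazzi \cite{CO} on conformal maps of
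Carnot groups, which uses a finiteness theorem and a graded Levi decomposition.
Totally nondegenerate structures were treated in \cite{Sa,SS,Gr}.

Our argument replaces both parts. If $L$ spans $D^{1,0}$, a symmetry $\xi$ satisfies $[\xi,L]=\lambda L$.
Taking the divergence of this equation gives one linear relation for the derivatives $L\lambda$ and
$L\bar\lambda$. The brackets $[L,[L,\dots[L,\bL]]]$ give another. For $m>3$ the two relations are
independent, so $(\xi,\lambda)$ is determined by its value at one point. Beyond calculus and the Lie
correspondence, we use only the Chow--Rashevskii theorem \cite[Chapter 2]{Mo}: \emph{any two points of
a connected manifold with a bracket-generating distribution are joined by a piecewise smooth curve
tangent to the distribution.}

The individual devices are classical. Transport of a symmetry together with its linear part goes back
to the theory of Killing fields \cite{Ko}. The volume form of an adapted frame is a variant of Popp's
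volume \cite[Chapter 10]{Mo}. Formula \eqref{string} and the trace computation in Section \ref{S4}
imitate the usual calculations with $\mathfrak{sl}_2$-strings. What we contribute is the observation
that the two relations close the system.

Sections \ref{S2} and \ref{S3} contain the whole proof. Section \ref{S4} has two complements,
on which the proof does not depend.

\section{Derived flag, CR symbol and bracket monomials}\label{S2}

The weak derived flag is given by $D^1=D$ and $D^{k+1}=D^k+[D,D^k]$, with $D^k=0$ for $k\le0$.
The bracket of vector fields turns $\m(p)=\bigoplus_{k>0}\g_{-k}$, $\g_{-k}=D^k_p/D^{k-1}_p$, into a graded
nilpotent Lie algebra of dimension $m$ generated by the plane $\g_{-1}$. Such an algebra, together with a
complex structure $J$ on $\g_{-1}$, is called a CR symbol. Let $\g_0$ be the algebra of its grading
preserving derivations that commute with $J$ on $\g_{-1}$. It contains the grading derivation,
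and restriction to $\g_{-1}$ embeds it into $\mathfrak{gl}(\g_{-1},J)\simeq\C$.
Hence $r=\dim\g_0$ is 1 or 2.

We now work locally. Let $\cD^k$ be the module of smooth sections of $D^k\otimes\C$, and choose a nowhere zero
$L\in\cD^1$ with $JL=iL$. A real vector field $\xi$ is a symmetry if and only if
\begin{equation}\label{sym}
[\xi,L]=\lambda L
\end{equation}
for a complex function $\lambda$; then also $[\xi,\bL]=\bar\lambda\bL$. Fix a symmetry $\xi$ and put
$$
a=L\lambda,\quad b=L\bar\lambda,\qquad\text{so that}\qquad \bar a=\bL\bar\lambda,\quad \bar b=\bL\lambda .
$$

A \emph{monomial} of length $k$ is an expression $E=[X_1,[X_2,\dots[X_{k-1},X_k]]]$ with all $X_j\in\{L,\bL\}$.
The monomials of length at most $k$ generate $\cD^k$. If $L$ occurs $i$ times in $E$ and $\bL$ occurs $j$ times,
we call the function $w(E)=i\lambda+j\bar\lambda$ the \emph{weight} of $E$. For example,
$$
L_0=\bL,\qquad L_k=[L,L_{k-1}]
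$$
defines a monomial $L_k$ of length $k+1$ and weight $k\lambda+\bar\lambda$.

\begin{lemma}\label{L1}
For a monomial $E$ of length $k$ there are $F_1,\dots,F_4\in\cD^{k-1}$ such that
\begin{equation}\label{mono}
[\xi,E]\equiv w(E)E+aF_1+bF_2+\bar aF_3+\bar bF_4\mod\cD^{k-2}.
\end{equation}
Moreover, for $k\ge2$,
\begin{equation}\label{string}
[\xi,L_k]\equiv w(L_k)L_k+\Bigl(\tbinom k2a+kb\Bigr)L_{k-1}\mod\cD^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $R(E)=[\xi,E]-w(E)E$, so that $R(L)=R(\bL)=0$. For $X\in\{L,\bL\}$ the Jacobi identity
$[\xi,[X,E]]=[w(X)X,E]+[X,[\xi,E]]$ reads
\begin{equation}\label{rec}
R([X,E])=X\bigl(w(E)\bigr)\,E-E\bigl(w(X)\bigr)\,X+[X,R(E)].
\end{equation}
The derivative of a weight along $L$ or $\bL$ is an integer combination of $a,b,\bar a,\bar b$.
This gives \eqref{mono} for length 2; in particular $R(L_1)=b\bL-\bar bL$.

If $E$ has length $k\ge2$, read \eqref{rec} modulo $\cD^{k-1}$. Then the middle term and
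$[X,\cD^{k-2}]$ disappear, and $[X,fF]\equiv f[X,F]$ for any function $f$ and any $F\in\cD^{k-1}$.
So \eqref{mono} follows by induction. The same computation with $X=L$ gives
$R(L_2)\equiv(a+b)L_1+bL_1$, and shows that passing from $L_k$ to $L_{k+1}$ adds $L(w(L_k))=ka+b$ to the
last coefficient in \eqref{string}. This proves \eqref{string}.
\end{proof}

\section{Two linear relations and the symmetry bound}\label{S3}

Fix $p\in M$ and coordinates $x$ centered at $p$, and let $\rho=|\xi|+|\lambda|$.
We write $f=O(h)$ if $|f|\le Ch$ near $p$ for some constant $C$. Thus all weights are $O(\rho)$,
and $\xi(f)=O(\rho)$ for every smooth function $f$.

\begin{prop}\label{P1}
If $m>3$, then $|a|+|b|=O(\rho)$.
\end{prop}

\begin{proof}
By regularity there is a frame of monomials $E_1,\dots,E_m$ of $TM\otimes\C$ near $p$ such that, for each $k$,
those of length at most $k$ form a frame of $D^k\otimes\C$. Write $\sum w(E_i)=\alpha\lambda+\beta\bar\lambda$,
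where $\alpha$ and $\beta$ count all occurrences of $L$ and $\bL$ in the frame.
Conjugating the frame interchanges $\alpha$ and $\beta$, so we may assume $\alpha\le\beta$.

\smallskip
\emph{First relation.}
Let $\Omega$ be the complex $m$-form with $\Omega(E_1,\dots,E_m)=1$, and define the divergence by
$\mathcal L_X\Omega=(\dv X)\Omega$. By \eqref{mono}, the matrix expressing the fields $[\xi,E_i]$ in our frame
is triangular with diagonal entries $w(E_i)$. Hence $\dv\xi=-\alpha\lambda-\beta\bar\lambda$.
The divergence of \eqref{sym} is
$$
\xi(\dv L)-L(\dv\xi)=\lambda\dv L+L\lambda,
$$
and therefore
\begin{equation}\label{first}
(\alpha-1)\,a+\beta\,b=O(\rho).
\end{equation}

\smallskip
\emph{Second relation.}
Let $s\ge1$ be the least integer with $L_s(p)\in D^s_p\otimes\C$. It exists because $D^k=TM$ for large $k$.
We claim that $s\ge3$. Indeed, $\cD^2/\cD^1$ is generated by $L_1$, and $\cD^3/\cD^2$ by $L_2$ and its conjugate.
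So $s\le2$ would give $D^{s+1}=D^s$ at $p$, and by regularity everywhere.
The flag would then stabilize at rank at most $3<m$.

By minimality of $s$, there is a complex 1-form $\theta$ near $p$ that annihilates $D^{s-1}$ and has $\theta(L_{s-1})=1$.
Expand $L_s=\sum c_iE_i$. Only monomials of length at most $s+1$ occur, and $c_i(p)=0$ for those of length $s+1$.
Bracketing with $\xi$ and applying $\theta$, we get
$$
\theta([\xi,L_s])=\sum\xi(c_i)\,\theta(E_i)+\sum c_i\,\theta([\xi,E_i]).
$$
By \eqref{string} the left-hand side is $\binom s2a+sb+O(\rho)$. The first sum on the right is $O(\rho)$.
By \eqref{mono}, a term of the second sum is $O(\rho)$ if $E_i$ has length at most $s$, and is
$c_i\cdot O(\rho+|a|+|b|)$ with $c_i=O(|x|)$ if $E_i$ has length $s+1$. Dividing by $s/2$, we obtain
\begin{equation}\label{second}
(s-1)\,a+2\,b=O(\rho)+O\bigl(|x|\,(|a|+|b|)\bigr).
\end{equation}

\smallskip
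Since $s\ge3$ and $\alpha\le\beta$, the system \eqref{first}--\eqref{second} has determinant
\begin{equation}\label{det}
2(\alpha-1)-(s-1)\beta\le2(\alpha-1)-2\beta<0.
\end{equation}
Solving it gives $|a|+|b|\le C\rho+C|x|\,(|a|+|b|)$ near $p$. Hence $|a|+|b|\le2C\rho$ where $C|x|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
For a symmetry $\xi$, let $\Sigma\subset M$ be the closed set where both $\xi$ and $\lambda$ vanish.
It is well defined, because replacing $L$ by $fL$ replaces $\lambda$ by $\lambda+\xi(f)/f$.

In coordinates, \eqref{sym} says $L(\xi^j)=\xi(L^j)-\lambda L^j=O(\rho)$, and $\bL(\xi^j)$ is the conjugate
of this. Together with Proposition \ref{P1}, this shows that $u=(\xi^1,\dots,\xi^m,\lambda)$ satisfies
$|Lu|+|\bL u|=O(|u|)$ near every point. So along a smooth curve $\gamma(t)$ tangent to $D$ we have
$|du/dt|\le C|u|$ locally in $t$. By Gr\"onwall's inequality the closed set $\gamma^{-1}(\Sigma)$ is also open.
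By the Chow--Rashevskii theorem, $\Sigma$ is either empty or all of $M$. In other words,
\begin{equation}\label{unique}
\xi(p)=0,\ \ \lambda(p)=0\quad\Longrightarrow\quad\xi=0\ \text{ on }M.
\end{equation}

The symmetries vanishing at $p$ form a subspace of codimension at most $m$. The flow of such a symmetry $\xi$
acts by automorphisms of the CR symbol at $p$, so $\ad_\xi$ induces an element of $\g_0(p)$.
This element multiplies $L(p)$ by $\lambda(p)$, so by \eqref{unique} it is zero only for $\xi=0$.
Hence $\dim\sym(M,D,J)\le m+r(p)$.

For sharpness we use the standard model, as in \cite{T,K}. Given a CR symbol $(\m,J)$, let $G$ be the
simply connected Lie group with Lie algebra $\m$, and extend $(\g_{-1},J)$ to a left-invariant CR structure on $G$.
It is regular and bracket-generating, with symbol $(\m,J)$ everywhere.
The right-invariant vector fields give $m$ symmetries that are independent at the identity.
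For $A\in\g_0$, the automorphisms $e^{tA}$ of $\m$ integrate to automorphisms of $G$ preserving the structure.
This gives $r$ independent symmetries vanishing at the identity. So the bound $m+r$ is attained.
\end{proof}

\begin{rk}
For $m=3$ one has $\alpha=\beta=s=2$, and both relations have the left-hand side $a+2b$.
This degeneration leaves room for the 8-dimensional symmetry algebra of the sphere in $\C^2$.
\end{rk}

\section{Prolongation rigidity and singular points}\label{S4}

The same two relations, now without error terms, prove the algebraic statement \cite[Proposition 1]{K},
which is also used there to construct Cartan connections. Recall that the first Tanaka prolongation $\g_1$
of a CR symbol is the space of linear maps $\varphi:\m\to\m\oplus\g_0$ of degree 1 with
$\varphi[v,v']=[\varphi v,v']+[v,\varphi v']$. If it is zero, so are all higher prolongations.

\begin{prop}\label{P2}
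If $\dim\g_{-1}=2$ and $\g_{-3}\ne0$, then $\g_1=0$.
\end{prop}

\begin{proof}
Let $\varphi\in\g_1$. Complexify, and let $L,\bL$ be an eigenbasis of $J$. The derivation $H=\varphi(L)$
commutes with $J$, so $HL=aL$ and $H\bL=b\bL$ for some $a,b\in\C$. Choose a basis of monomials with
$\alpha\le\beta$ as before. Then $\tr H=\alpha a+\beta b$.

Let $\psi$ be the endomorphism of $\m\otimes\C$ equal to $0$ in degree $-1$ and to $\varphi$ in the other degrees.
Since $Hv=\varphi[L,v]-[L,\varphi v]$, the operator $H-[\psi,\ad_L]$ vanishes in degrees below $-1$,
and in degree $-1$ it is $v\mapsto[\varphi v,L]\in\C L$. Its trace is therefore $a$.
A commutator is traceless, so $(\alpha-1)a+\beta b=0$.

Next, $\varphi(L_1)\in b\bL+\C L$, and induction gives $\varphi(L_k)=\bigl(\binom k2a+kb\bigr)L_{k-1}$ for $k\ge2$.
The least $s$ with $L_s=0$ is at least 3, because $\g_{-3}\neq0$. Taking $k=s$ gives $(s-1)a+2b=0$.
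By \eqref{det}, $a=b=0$. Thus $\varphi(L)=0$, by conjugation $\varphi(\bL)=0$, and so $\varphi=0$.
\end{proof}

Finally, the regularity convention can be dropped for submanifolds of $\C^n$. Here we use the unique continuation
theorem of Treves, see \cite{Tr} or \cite[Chapter III]{BCH}: \emph{the support of a CR function on a smooth generic
submanifold of $\C^n$ is a union of CR orbits.}

\begin{cor}
Let $(M,D,J)$ be connected and bracket-generating, of CR dimension 1 and dimension $m>3$, but not necessarily regular.
If it is locally realizable as a generic submanifold of $\C^n$ (for instance, if it is real-analytic),
then $\dim\sym(M,D,J)\le m+2$.
\end{cor}

\begin{proof}
The ranks of the $D^k$ are lower semicontinuous, and locally $D^k=TM$ for large $k$. So $D$ is regular on some
nonempty connected open set $U$. By Theorem \ref{Th1} it suffices to show that a symmetry $\xi$ vanishing on $U$ is zero.

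Let $V\subset M$ be a connected open set realized in $\C^n$. It is a single CR orbit by the Chow--Rashevskii theorem.
The functions $\xi(z_j)$ are CR, because $\bL\xi z_j=\xi\bL z_j-\bar\lambda\bL z_j=0$.
Hence, if $\xi$ vanishes on a nonempty open subset of $V$, it vanishes on $V$.
So the interior of the zero set of $\xi$ is closed, and it equals $M$.
\end{proof}

We make no claim about structures that are both non-regular and non-embeddable, which lie outside the conventions of \cite{K}.

\begin{thebibliography}{BCH}

\bibitem[BCH]{BCH}
S.~Berhanu, P.~Cordaro, J.~Hounie, \emph{An introduction to involutive structures},
Cambridge University Press (2008).

\bibitem[CO]{CO}
M.~Cowling, A.~Ottazzi, \emph{Conformal maps of Carnot groups},
Ann. Acad. Sci. Fenn. Math. {\bf 40} (2015); arXiv:1312.6423.

\bibitem[Gr]{Gr}
J.~Gregorovi\v{c}, \emph{On the Beloshapka's rigidity conjecture for real submanifolds in complex space},
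arXiv:1807.03502.

\bibitem[Ko]{Ko}
B.~Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold},
Trans. Amer. Math. Soc. {\bf 80}, 528--542 (1955).

\bibitem[K]{K}
B.~Kruglikov, \emph{On CR manifolds of CR dimension 1}, arXiv:2603.21441 (2026).

\bibitem[K1]{K1}
B.~Kruglikov, \emph{Finite-dimensionality in Tanaka theory},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 28} (2011); arXiv:1002.0803.

\bibitem[K2]{K2}
B.~Kruglikov, \emph{Symmetries of filtered structures via filtered Lie equations},
J. Geom. Phys. {\bf 85} (2014); arXiv:1401.6599.

\bibitem[MN]{MN}
C.~Medori, M.~Nacinovich, \emph{Levi-Tanaka algebras and homogeneous CR manifolds},
Compositio Math. {\bf 109}, 195--250 (1997).

\bibitem[Mo]{Mo}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications},
Math. Surveys Monogr. {\bf 91}, Amer. Math. Soc. (2002).

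\bibitem[Sa]{Sa}
M.~Sabzevari, \emph{On the maximum conjecture}, arXiv:1807.02705.

\bibitem[SS]{SS}
M.~Sabzevari, A.~Spiro, \emph{On the geometric order of totally nondegenerate CR manifolds},
arXiv:1807.03076.

\bibitem[T]{T}
N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups},
J. Math. Kyoto Univ. {\bf 10}, 1--82 (1970).

\bibitem[Tr]{Tr}
F.~Treves, \emph{Hypo-analytic structures: local theory}, Princeton University Press (1992).

\end{thebibliography}

\end{document}
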